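# An adjunction inequality for singular surfaces in definite 4-manifolds, and a characterization of $\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasui proved that a closed positive definite 4-manifold with $b^+>1$ containing an essential PL sphere has vanishing Bauer–Furuta invariant. We extend this to an inequality for singular surfaces of every genus, and we include the case $b^+=1$. In particular, $\mathbb{CP}^2$ is the only closed positive definite symplectic 4-manifold with a handle decomposition without 1-handles. We also prove two vanishing theorems that allow 1-handles, and an asymptotically sharp inequality for manifolds with odd Seiberg–Witten invariants in both orientations.

## 1. Introduction

Throughout, $X$ is a closed, connected, oriented, smooth 4-manifold, and $\overline X$ is $X$ with the opposite orientation. We call $X$ *positive definite* if $b^-=0<b^+$. We write $SW$ and $BF$ for the Seiberg–Witten and Bauer–Furuta invariants.

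### Previous results

1. Hom and Lidman [HL] proved that a positive definite $X$ with $b^+>1$ and no 1-handles is not symplectic. They identified a positive definite symplectic manifold with $\mathbb{CP}^2$ when a single handle decomposition has neither 1-handles nor 3-handles.
2. Yasui [Y] proved that $BF$ vanishes if $X$ is positive definite, $b^+>1$, and some non-torsion class is represented by a PL embedded sphere. Such a sphere exists if there are no 1-handles. He suggested that the argument should extend to $b^+=1$, but did not treat that case.
3. Suppose $X$ has no 1-handles and $b^+,b^-\not\equiv1\pmod 4$. Yasui [Y] proved that $X$ and $\overline X$ are not both symplectic. Kato, Nakamura and Yasui [KNY] showed that the mod 2 Seiberg–Witten invariant vanishes for at least one orientation.

These are the strongest results of this kind for closed manifolds that I know of. Related obstructions for symplectic fillings appear in [HW].

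### New results

Let $B\subset X$ be a smooth 4-ball. A *spanning surface* is a compact, oriented, smooth, properly embedded surface $F\subset X\setminus\operatorname{int}B$ with no closed components. Its boundary may be any link. It defines a class $[F]\in H_2(X,B)\cong H_2(X)$. Put
$$\chi_-(F)=\sum_{\text{components }F_i}\max\{0,-\chi(F_i)\}.$$

Now let $X$ be positive definite. By Donaldson's theorem [D], $H_2(X)/\mathrm{torsion}$ has an orthonormal basis $e_1,\dots,e_b$, unique up to order and signs. For $\alpha=\sum a_ie_i$ modulo torsion, put $\|\alpha\|=\sum|a_i|$.

Call a spin$^c$ structure $\mathfrak s$ *detected* if either

- $b^+>1$ and $BF(X,\mathfrak s)\ne0$, or
- $b^+=1$ and the small-perturbation invariant $SW^0(X,\mathfrak s)$, recalled in §2, is nonzero.

**Theorem A.** *Let $X$ be positive definite and let $\mathfrak s$ be detected. Every spanning surface $F$, with $\alpha=[F]$, satisfies*
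$$|\langle c_1(\mathfrak s),\alpha\rangle|+\|\alpha\|\ \le\ 2\chi_-(F).\tag{1}$$

There is no assumption on $\pi_1(X)$, and no term depends on the link $\partial F$.

A *singular surface of type $(g,\delta)$* is a continuous map $f\colon\Sigma\to X$ from a closed, connected, oriented surface of genus $g$, together with disjoint smooth balls $B_1,\dots,B_m\subset X$, such that:

- $f^{-1}(B_i)$ consists of $r_i\ge1$ disjoint closed discs;
- the rest of $\Sigma$ is smoothly and properly embedded in the complement of the balls;
- $\delta=\sum(r_i-1)$.

A PL embedded surface has $\delta=0$, however complicated its cone points are. Each transverse double point adds one to $\delta$.

**Corollary B.** *Let $X$ be positive definite, $\mathfrak s$ detected, and $\alpha\in H_2(X)$ non-torsion.*

*(a) If $\alpha$ is represented by a singular surface of type $(g,\delta)$, then*
$$|\langle c_1(\mathfrak s),\alpha\rangle|+\|\alpha\|\le 4g+2\delta-2 .$$

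*(b) Take a handle decomposition with one 0-handle, in which the 2-handle $h_j$ passes over the 1-handles geometrically $\ell_j$ times in total. If the cycle $\sum n_jh_j$ represents $\alpha$, then*
$$|\langle c_1(\mathfrak s),\alpha\rangle|+\|\alpha\|\le\sum_j|n_j|\max\{0,\ell_j-2\}.$$

Yasui's vanishing theorem is the case $b^+>1$, $g=\delta=0$ of (a). Corollary B shows that no spin$^c$ structure is detected if a non-torsion class $\alpha$ is represented by any of the following:

- a PL sphere with at most one double point;
- a PL embedded surface of genus $g<(\|\alpha\|+2)/4$;
- a cycle of 2-handles, each passing over the 1-handles at most twice.

**Theorem C.** *Let $X$ be positive definite and symplectic. Either $X$ is diffeomorphic to $\mathbb{CP}^2$, or its canonical spin$^c$ structure satisfies the inequalities of Theorem A and Corollary B.*

*In particular, if $X$ has a handle decomposition without 1-handles, or one without 3-handles, then $X$ is diffeomorphic to $\mathbb{CP}^2$.*

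For example, let $X\not\cong\mathbb{CP}^2$ be a symplectic rational homology $\mathbb{CP}^2$, with canonical class $K$. Then $K^2=9$, so a PL embedded surface of genus $g$ in the class $ae_1\neq0$ has $4|a|\le4g-2$. By integrality,
$$|\langle K,ae_1\rangle|\le3(g-1).$$
For complex ball quotients this is Toledo's inequality [To]. Here it holds without any hyperbolic structure.

The ball in Theorem A can be replaced by certain homology balls. An integral homology 4-ball $B$ has a nonzero homogeneous relative invariant $\psi_B\in\widehat{HM}(\partial B;\mathbb Q)$. Call $B$ *admissible* if the graded piece containing $\psi_B$ is one-dimensional.

**Theorem D.** *Let $X$ be positive definite with $b^+>1$, and let $B\subset X$ be an admissible homology 4-ball. If $SW(X,\mathfrak s)\neq0$, then (1) holds for all spanning surfaces in $X\setminus\operatorname{int}B$. In particular, if $X$ is obtained from $B$ by attaching handles of index at least two, then $SW$ vanishes identically.*

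*The homology ball $B$ is admissible whenever $\partial B=-\Sigma(a_1,\dots,a_n)$, where the Seifert homology sphere $\Sigma(a_1,\dots,a_n)$ is oriented as the boundary of its negative definite plumbing.*

The last theorem is a quantitative form of result 3.

**Theorem E.** *Suppose $b_1(X)=0$ and $b^+\equiv b^-\equiv3\pmod4$. If $SW(X,\mathfrak s)$ and $SW(\overline X,\mathfrak t)$ are odd, then every spanning surface $F$, with $\alpha=[F]$, satisfies*
$$|\langle c_1(\mathfrak s),\alpha\rangle|+|\langle c_1(\mathfrak t),\alpha\rangle|\le2\chi_-(F).\tag{2}$$
*The coefficient $2$ cannot be lowered.*

### Method and limits

The idea of cancelling a knot against its mirror in $X\#\overline X$ is Yasui's. Gluing a surface to one in a second manifold also underlies relative genus bounds in [MMP]; see also [IMT]. Here we double arbitrary surfaces, choose the spin$^c$ structure on the negative definite half to suit the surface, and control the chamber when $b^+=1$. For Theorem D we double along a homology sphere.

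I do not prove vanishing for all simply connected definite manifolds, and I do not remove the congruence conditions in result 3.

## 2. Results used

Write the Seiberg–Witten equations as $D_A\phi=0$ and $F_A^+=q(\phi)+i\eta$, where $A$ is a connection on the determinant line. Call a spin$^c$ structure $\mathfrak u$ on a closed 4-manifold $Z$ *solvable* if the equations with $\eta=0$ have a solution for every metric.

**(F1) Adjunction [KM1].** If $\mathfrak u$ is solvable and $S\subset Z$ is a closed, connected, oriented, embedded surface with $S\cdot S=0$, then
$$|\langle c_1(\mathfrak u),[S]\rangle|\le\max\{0,-\chi(S)\}.$$
The neck-stretching argument of [KM1] proves this in positive genus. The case of a sphere follows by adding a trivial handle.

**(F2) Bauer–Furuta invariants [BF, B1, B2, IL].** Assume $b^+(Z)>1$.

- If $SW(Z,\mathfrak u)\ne0$, then $BF(Z,\mathfrak u)\ne0$. If $BF(Z,\mathfrak u)\ne0$, then $\mathfrak u$ is solvable.
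- The invariant of a connected sum is the smash product of the invariants of the summands.
- If $b_1(N)=b^+(N)=0$ and $c_1(\mathfrak t)^2=-b_2(N)$, then $BF(N,\mathfrak t)$ is the class of the identity.
- For $i=1,2$, suppose $b_1(X_i)=0$, $b^+(X_i)\equiv3\pmod4$, and $\mathfrak s_i$ has expected dimension zero and odd $SW$. Then $BF(X_1\#X_2,\mathfrak s_1\#\mathfrak s_2)\neq0$.

**Chambers.** Suppose $b^+(Z)=1$, and fix a component of the positive cone in $H^2(Z;\mathbb R)$. Let $\omega_g$ be the self-dual harmonic form of $L^2$-norm one whose class lies in that component. The two chambers are distinguished by the sign of
$$\Delta(g,\eta)=2\pi\,c_1(\mathfrak u)\cdot[\omega_g]+\int_Z\eta\wedge\omega_g .$$

Suppose $c_1(\mathfrak u)$ is non-torsion and $c_1(\mathfrak u)^2\ge0$. Since $[\omega_g]^\perp$ is negative definite, $c_1(\mathfrak u)\cdot[\omega_g]$ never vanishes. Hence all pairs $(g,0)$ lie in one chamber, and we denote its invariant by $SW^0(Z,\mathfrak u)$. If $SW^0(Z,\mathfrak u)\ne0$, then $\mathfrak u$ is solvable: let $\eta\to0$ and use compactness.

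If $Z$ has intersection form $\langle1\rangle$, then $c_1(\mathfrak u)^2$ is an odd square. So $SW^0$ is defined for every $\mathfrak u$.

**(F3) Gluing a negative definite summand.** Let $b^+(X)\ge1$, $b_1(N)=b^+(N)=0$ and $c_1(\mathfrak t)^2=-b_2(N)$. Fix metrics that are standard near the connected sum points. Choose generic perturbations $\eta_X,\eta_N$ vanishing near those points; they may be arbitrarily small. For a sufficiently pinched neck, the Seiberg–Witten count of $(X\#N,\mathfrak s\#\mathfrak t)$ with perturbation $\eta_X+\eta_N$ equals, up to sign, that of $(X,\mathfrak s)$ with perturbation $\eta_X$.

This is the gluing statement behind [KMT, Proposition 2]; see [S, Chapter 11] and [Fr] for the analysis. It concerns fixed parameters. The usual hypothesis $b^+>1$ serves only to make the counts independent of those parameters. We handle that issue in Lemma 2.

**(F4) Symplectic manifolds.** Let $(X,\omega)$ be symplectic, with canonical spin$^c$ structure $\mathfrak s_\omega$ and $c_1(\mathfrak s_\omega)=-K$.

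- If $b^+>1$, then $SW(X,\mathfrak s_\omega)=\pm1$ [T1].
- If $b^+=1$, choose the component of the positive cone containing $[\omega]$. Then the invariant of $\mathfrak s_\omega$ is $\pm1$ in the chamber $\Delta<0$ [T1, T2]. This chamber contains Taubes's perturbation $i\eta=F_{A_0}^+-ir\omega$, $r\gg0$.
- If $K\cdot[\omega]<0$, then $X$ is diffeomorphic to $\mathbb{CP}^2$ or to a possibly blown-up $S^2$-bundle over a surface [L, OO].

**(F5) Monopole Floer homology [KM2, §§3.4–3.6, 27.3–27.4, 39.1].** Let $Y$ be an integral homology sphere, and use rational coefficients. A compact spin$^c$ manifold $(V,\mathfrak t)$ with boundary $Y$ has a relative invariant $\psi_{V,\mathfrak t}\in\widehat{HM}(Y)$, defined up to sign.

- If $b_1(V)=b^+(V)=0$, then $\psi_{V,\mathfrak t}$ is not $U$-torsion. Its degree is $(c_1(\mathfrak t)^2+b_2(V))/4$ plus a constant independent of $(V,\mathfrak t)$.
- Fix $(W,\mathfrak s)$ with $\partial W=-Y$ and $b^+(W)>1$, and fix an expected dimension. There is a linear functional $\lambda$ on $\widehat{HM}(Y)$ such that $SW(W\cup V,\mathfrak s\cup\mathfrak t)=\pm\lambda(\psi_{V,\mathfrak t})$ for every $(V,\mathfrak t)$ giving that dimension.

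## 3. Proof of Theorem A

We state the doubling construction for homology balls, so that it also applies to Theorem D.

**Lemma 1.** *Let $X$ be positive definite, $\mathfrak s$ a spin$^c$ structure, and $B\subset X$ an integral homology 4-ball. Let $F$ be a connected spanning surface in $W=X\setminus\operatorname{int}B$, with class $\alpha$.*

*There is a compact spin$^c$ manifold $(V,\mathfrak t)$ with $\partial V=\partial B$ and*
$$b_1(V)=b^+(V)=0,\qquad b_2(V)=b_2(X),\qquad c_1(\mathfrak t)^2=-b_2(V),$$
*such that $Z=W\cup V$ contains a closed, connected, oriented surface $S$ with*
$$S\cdot S=0,\qquad \chi(S)=2\chi(F),\qquad |\langle c_1(\mathfrak s\cup\mathfrak t),[S]\rangle|=|\langle c_1(\mathfrak s),\alpha\rangle|+\|\alpha\|.$$

*Proof.* Since $B$ is a homology ball, $H_i(W)\cong H_i(X)$ for $i=1,2$. Put $r=b_1(X)$. Choose $r$ disjoint circles in $\operatorname{int}W$ forming a basis of $H_1(X)/\mathrm{torsion}$. By general position they miss $F$. Let $E\subset X$ be their exterior, and let $N$ be obtained from $\overline X$ by surgery on them. Then $b_1(N)=0$ and $\chi(N)=\chi(X)+2r$, so $b_2(N)=b_2(X)$.

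Consider the exact sequence
$$H_3(X)\to H_3(X,E)\cong\mathbb Z^r\to H_2(E)\to H_2(X)\to0.$$
The first map records intersection numbers with the circles, so it is onto by Poincaré duality. Thus $H_2(E)\cong H_2(X)$.

The inclusion $\overline E\subset N$ now gives an isometric map
$$H_2(\overline X)/\mathrm{torsion}\longrightarrow H_2(N)/\mathrm{torsion}.$$
Both lattices are unimodular of the same rank, so this is an isomorphism. Let $\bar e_i$ be the image of $e_i$. These classes form an orthogonal basis with $\bar e_i^{\,2}=-1$.

Put $V=N\setminus\operatorname{int}\overline B$. It contains a second copy of $F$. Glue $W$ to $V$ by the identity of the boundary. Let $S$ be the union of the two copies of $F$, with the second oppositely oriented. Taking $F$ to be a product in a collar makes $S$ smooth. It is connected because $\partial F\neq\emptyset$, and $\chi(S)=2\chi(F)$.

If $\alpha=\sum a_ie_i$, then modulo torsion
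$$[S]=\sum a_ie_i-\sum a_i\bar e_i .$$
Hence $S\cdot S=0$.

Every characteristic vector of $H^2(N)/\mathrm{torsion}$ comes from a spin$^c$ structure. So for any signs $\varepsilon_i=\pm1$ there is a $\mathfrak t$ with $\langle c_1(\mathfrak t),\bar e_i\rangle=\varepsilon_i$. It satisfies $c_1(\mathfrak t)^2=-b_2(V)$ and
$$\langle c_1(\mathfrak s\cup\mathfrak t),[S]\rangle=\langle c_1(\mathfrak s),\alpha\rangle+\sum(-\varepsilon_ia_i).$$
Choose the $\varepsilon_i$ so that all nonzero terms on the right have the same sign. ∎

**Lemma 2.** *Let $X$ have intersection form $\langle1\rangle$. Let $N$ be closed, with $b_1(N)=0$ and intersection form $\langle-1\rangle$, and let $c_1(\mathfrak t)^2=-1$. Then*
$$SW^0(X\#N,\mathfrak s\#\mathfrak t)=\pm SW^0(X,\mathfrak s).$$

*Proof.* Let $e,\bar e$ generate the second cohomology of $X$ and $N$ modulo torsion. Then $c=c_1(\mathfrak s\#\mathfrak t)=ke\pm\bar e$ with $k$ odd. So $c$ is non-torsion and $c^2\ge0$, and the left side is defined. By (F3), it suffices to show that the gluing can be done with parameters in the small-perturbation chambers.

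Choose a closed 2-form $\theta$ on $X$ that represents $e$ and vanishes on the ball where the sum is performed. Extend it by zero to $X\#N$. Its $L^2$-norm $C$ does not depend on the neck.

For any of the connected sum metrics $g$, write $[\omega_g]=(\cosh t)\,e+(\sinh t)\,\bar e$. By Cauchy–Schwarz,
$$1\le\cosh t=\int\theta\wedge\omega_g\le C.$$
Therefore
$$|c\cdot[\omega_g]|\ \ge\ |k|\cosh t-|\sinh t|\ \ge\ \exp(-|t|)\ \ge\ \frac1{2C}.$$

Choose the perturbations with $\|\eta_X\|_{L^2}+\|\eta_N\|_{L^2}<\pi/C$. Then $\Delta(g,\eta_X+\eta_N)$ has the same sign as $\Delta(g,0)$, for every neck. On $X$ itself, $|\Delta(g_X,0)|=2\pi|k|$ and $\|\eta_X\|_{L^2}<\pi$. So $(g_X,\eta_X)$ also lies in the small-perturbation chamber. ∎

*Proof of Theorem A.* The left side of (1) is subadditive in $\alpha$, and $\chi_-$ is additive over components. So we may assume that $F$ is connected.

Apply Lemma 1. Since $B$ is a ball, $Z=X\#N$. If $b^+(X)>1$, then $BF(Z,\mathfrak s\#\mathfrak t)\ne0$ by (F2). If $b^+(X)=1$, then $SW^0(Z,\mathfrak s\#\mathfrak t)\neq0$ by Lemma 2. In both cases $\mathfrak s\#\mathfrak t$ is solvable, and (F1) gives
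$$|\langle c_1(\mathfrak s),\alpha\rangle|+\|\alpha\|\le\max\{0,-\chi(S)\}=2\chi_-(F).\qquad∎$$

## 4. Proofs of Corollary B and Theorem C

**Lemma 3.** *The class of a singular surface of type $(g,\delta)$ is represented by a connected spanning surface $F$ with $-\chi(F)=2g+\delta-1$.*

*Proof.* Adding a small ball at a smooth point if necessary, assume $m\ge1$. The part of the surface outside the balls is connected and has Euler characteristic $2-2g-\sum r_i$.

If $m>1$, choose a properly embedded arc in this part from $\partial B_1$ to $\partial B_2$. The union of $B_1$, $B_2$ and a thin tubular neighbourhood of the arc is a smooth ball, after rounding corners. Removing it cuts the surface along an arc joining different boundary circles. This preserves connectedness and the relative homology class, and raises $\chi$ by one.

After $m-1$ such steps one ball remains, and
$$\chi(F)=2-2g-\sum r_i+(m-1)=1-2g-\delta.\qquad∎$$

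**Lemma 4.** *In a handle decomposition with one 0-handle, every cycle $\sum n_jh_j$ is represented by a spanning surface $F$ with*
$$2\chi_-(F)\le\sum|n_j|\max\{0,\ell_j-2\}.$$

*Proof.* Let $B$ be the 0-handle. Take $|n_j|$ disjoint parallel copies of the core of $h_j$, oriented according to the sign of $n_j$. Arrange that their boundaries cross each 1-handle $[-1,1]\times D^3$ in strands $[-1,1]\times\{p\}$ with $p\in\partial D^3$.

Because the chain is a cycle, each 1-handle contains equally many strands in the two directions. Pair oppositely directed strands. Join the corresponding points $p$ by disjoint proper arcs $\gamma\subset D^3$, and attach the rectangles $[-1,1]\times\gamma$ to the core discs.

After rounding corners, the result is an oriented embedded surface outside $\operatorname{int}B$ that represents the given cycle. Every component has nonempty boundary, which lies in $\partial B$.

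A component built from $k$ discs with passage numbers $\ell_{j_1},\dots,\ell_{j_k}$ contains $\frac12\sum_i\ell_{j_i}$ rectangles. So it has $-2\chi=\sum_i(\ell_{j_i}-2)$. Take positive parts and sum over the components. ∎

*Proof of Corollary B.* For (a), apply Theorem A to the surface of Lemma 3. Since $\|\alpha\|>0$, we get $\chi_-(F)>0$, and hence $\chi_-(F)=2g+\delta-1$. For (b), apply Theorem A to the surface of Lemma 4. ∎

Lemma 4 also represents the multiples $n\alpha$ by spanning surfaces with $\chi_-=O(n)$. So the linear growth of the left side of (1) is optimal. In particular, the term $\alpha\cdot\alpha$ of the smooth adjunction inequality cannot be added to it.

*Proof of Theorem C.* If $b^+>1$, then $\mathfrak s_\omega$ is detected, by (F4) and (F2).

Suppose $b^+=1$, so that $b_2=1$. Modulo torsion, $K$ is an odd multiple of a generator. Hence $K\cdot[\omega]\ne0$.

- If $K\cdot[\omega]<0$, then $X\cong\mathbb{CP}^2$ by (F4), since the other manifolds listed there have $b_2\ge2$.
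- If $K\cdot[\omega]>0$, then $\Delta(g,0)=-2\pi K\cdot[\omega_g]<0$. So the small-perturbation chamber is Taubes's chamber, and $SW^0(X,\mathfrak s_\omega)=\pm1$. Thus $\mathfrak s_\omega$ is detected.

This proves the dichotomy.

A handle decomposition without 1-handles has a single 0-handle, and all $\ell_j=0$. The inequality of Corollary B(b) then fails for every non-torsion class, so $X\cong\mathbb{CP}^2$. If there are no 3-handles, turn the decomposition upside down. ∎

## 5. Proof of Theorem D

As before, assume that $F$ is connected, and take $(V,\mathfrak t)$ and $S$ from Lemma 1.

By (F5), the classes $\psi_B$ and $\psi_{V,\mathfrak t}$ are nonzero. They have the same degree, because $c_1(\mathfrak t)^2+b_2(V)=0$. Admissibility gives $\psi_{V,\mathfrak t}=\kappa\,\psi_B$ for some $\kappa\in\mathbb Q\setminus\{0\}$.

The same equality shows that $(Z,\mathfrak s\cup\mathfrak t)$ and $(X,\mathfrak s)$ have the same expected dimension. Since $b^+(W)>1$, (F5) gives
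$$SW(Z,\mathfrak s\cup\mathfrak t)=\pm\kappa\,SW(X,\mathfrak s)\ne0 .$$
Applying (F1) to $S$ proves (1).

Now suppose that $X$ is obtained from $B$ by attaching handles of index at least two. The cores of the 2-handles generate $H_2(X,B)$, so one of them is a spanning disc with non-torsion class. This disc violates (1) for every $\mathfrak s$. Hence $SW$ vanishes identically.

Finally, let $Y=\partial B=-\Sigma(a_1,\dots,a_n)$. By [OS], $HF^+(Y)$ is supported in even degrees. The connecting map identifies its reduced part with the $U$-torsion of $HF^-(Y)$ and lowers degree by one. So the torsion of $HF^-(Y)$ has the opposite parity to the free summand $\mathbb Q[U]$. The same holds for $\widehat{HM}(Y)$ by [KLT].

Since $\psi_B$ is not $U$-torsion, it has the parity of the free summand. Its graded piece is therefore one-dimensional. ∎

**Remark.** The contractible manifolds of Casson and Harer [CH] with Brieskorn boundary, suitably oriented, are admissible.

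Every $X$ with $H_1(X;\mathbb Z)=0$ is obtained from some homology ball $B$ by attaching handles of index at least two. To see this, slide the 2-handles until a subset cancels the 1-handles algebraically. If $X$ is positive definite with $b^+>1$ and $SW\not\equiv0$, Theorem D says that every such $\partial B$ has nonzero reduced Floer homology in the degree of $\psi_B$.

## 6. Proof of Theorem E

**The inequality.** We may assume that $F$ is connected. Its double $S\subset X\#\overline X$ is connected, represents $(\alpha,-\alpha)$, and satisfies $S\cdot S=0$ and $\chi(S)=2\chi(F)$.

When $b_1=0$ and $b^+\equiv3\pmod4$, a spin$^c$ structure with odd invariant has expected dimension zero [KNY]. This applies to both $\mathfrak s$ and $\mathfrak t$.

Conjugation preserves the parity of $SW$ and negates $c_1$. After conjugating $\mathfrak t$ if necessary,
$$|\langle c_1(\mathfrak s\#\mathfrak t),[S]\rangle|=|\langle c_1(\mathfrak s),\alpha\rangle|+|\langle c_1(\mathfrak t),\alpha\rangle|.$$
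By (F2), $\mathfrak s\#\mathfrak t$ is solvable. Now (F1) gives (2).

**Sharpness.** There is a manifold $M$ with the homology of $\#_3(S^2\times S^2)$ and signature zero, obtained from $\Sigma_2\times\Sigma_3$ by Luttinger surgeries on disjoint product tori $\gamma\times\gamma'$ [FPS; AP, §2].

Let $\omega_2,\omega_3$ be area forms on the factors. The tori are Lagrangian for both $\omega_2+\omega_3$ and $\omega_2-\omega_3$, and in both cases the Lagrangian framing is the product framing. Luttinger surgery is defined for coefficients of either sign [ADK]. Hence both $M$ and $\overline M$ are symplectic. By (F4), their canonical spin$^c$ structures satisfy the hypotheses of the theorem.

A fibre $\Sigma=\Sigma_2\times\{p\}$ missing the surgery regions has square zero and is symplectic for both forms. So both canonical classes evaluate to $2$ on it.

Choose $u\colon\Sigma\to S^1$ representing a primitive cohomology class. The surface
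$$\{(x,z)\in\Sigma\times D^2:\ (2z)^n=u(x)\}$$
is connected, has genus $n+1$, and represents $n[\Sigma]$. Removing a small ball centred on it gives a spanning surface with $\chi_-=2n+1$. The two sides of (2) are then $4n$ and $4n+2$. Their ratio tends to one as $n\to\infty$. ∎

**Remark.** Theorem E recovers the main case $b^\pm\equiv3\pmod 4$ of result 3. If there are no 1-handles, Lemma 4 and (2) force both Chern classes to be torsion. But their squares, computed in $X$ and $\overline X$ respectively, sum to $(2\chi+3\sigma)+(2\chi-3\sigma)=4\chi(X)>0$.

## References

- **[AP]** A. Akhmedov, B. D. Park, *Exotic smooth structures on small 4-manifolds with odd signatures*, Invent. Math. 181 (2010).
- **[ADK]** D. Auroux, S. Donaldson, L. Katzarkov, *Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves*, Math. Ann. 326 (2003).
- **[B1]** S. Bauer, *A stable cohomotopy refinement of Seiberg–Witten invariants: II*, Invent. Math. 155 (2004).
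- **[B2]** S. Bauer, *Refined Seiberg–Witten invariants*, in Different Faces of Geometry, 2004.
- **[BF]** S. Bauer, M. Furuta, *A stable cohomotopy refinement of Seiberg–Witten invariants: I*, Invent. Math. 155 (2004).
- **[CH]** A. Casson, J. Harer, *Some homology lens spaces which bound rational homology balls*, Pacific J. Math. 96 (1981).
- **[D]** S. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987).
- **[FPS]** R. Fintushel, B. D. Park, R. Stern, *Reverse engineering small 4-manifolds*, Algebr. Geom. Topol. 7 (2007).
- **[Fr]** K. Frøyshov, *Compactness and gluing theory for monopoles*, Geom. Topol. Monogr. 15 (2008).
- **[HL]** J. Hom, T. Lidman, *A note on positive definite, symplectic four-manifolds*, J. Eur. Math. Soc. 21 (2019); arXiv:1510.00373.
- **[HW]** J. Hom, S. Wan, *Heegaard Floer knot trace invariants, exotic 4-manifolds, and symplectic obstructions*, arXiv:2608.09734.
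- **[IL]** M. Ishida, C. LeBrun, *Curvature, connected sums, and Seiberg–Witten theory*, Comm. Anal. Geom. 11 (2003).
- **[IMT]** N. Iida, A. Mukherjee, M. Taniguchi, *An adjunction inequality for the Bauer–Furuta type invariants, with applications to sliceness and 4-manifold topology*, arXiv:2102.02076.
- **[KLT]** Ç. Kutluhan, Y.-J. Lee, C. Taubes, *HF = HM, I–V*, Geom. Topol. 24 (2020).
- **[KM1]** P. Kronheimer, T. Mrowka, *The genus of embedded surfaces in the projective plane*, Math. Res. Lett. 1 (1994).
- **[KM2]** P. Kronheimer, T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge Univ. Press, 2007.
- **[KMT]** D. Kotschick, J. Morgan, C. Taubes, *Four-manifolds without symplectic structures but with nontrivial Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995).
- **[KNY]** T. Kato, N. Nakamura, K. Yasui, *The simple type conjecture for mod 2 Seiberg–Witten invariants*, J. Eur. Math. Soc. 25 (2023); arXiv:2009.06791.
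- **[L]** A.-K. Liu, *Some new applications of general wall crossing formula, Gompf's conjecture and its applications*, Math. Res. Lett. 3 (1996).
- **[MMP]** C. Manolescu, M. Marengon, L. Piccirillo, *Relative genus bounds in indefinite four-manifolds*, arXiv:2012.12270.
- **[OO]** H. Ohta, K. Ono, *Notes on symplectic 4-manifolds with $b_2^+=1$, II*, Internat. J. Math. 7 (1996).
- **[OS]** P. Ozsváth, Z. Szabó, *On the Floer homology of plumbed three-manifolds*, Geom. Topol. 7 (2003).
- **[S]** D. Salamon, *Spin Geometry and Seiberg–Witten Invariants*, manuscript, 1999.
- **[T1]** C. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994).
- **[T2]** C. Taubes, *More constraints on symplectic forms from Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995).
- **[To]** D. Toledo, *Representations of surface groups in complex hyperbolic space*, J. Differential Geom. 29 (1989).
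- **[Y]** K. Yasui, *Geometrically simply connected 4-manifolds and stable cohomotopy Seiberg–Witten invariants*, Geom. Topol. 23 (2019); arXiv:1807.11453.
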